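# The critical interacting Bose gas: decay of the density matrix for the closures of the Green function hierarchy at all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hierarchy for the imaginary-time Green functions of a repulsive Bose gas can be closed so that the proper self-energy contains all skeleton diagrams with at most $p$ interaction lines. Dansage, Ballenegger and Alastuey studied $p=1$ and $p=2$, and asked for the critical decay exponent $s_p$ at higher orders and for its limit. We answer this question in three dimensions, keeping all Matsubara frequencies and a potential of finite range. We assume no scaling form, only that the Green function is positive and roughly decreasing at large distances. For odd $p\ge3$, we prove that no such critical solution exists. For even $p$, the density matrix of every such solution is of order $r^{-3/2}(\ln r)^{1/p-1/2}$, so that $s_p=3/2$. We also construct a critical solution at every even order for a dilute gas with sufficiently strong repulsion.

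## I. Introduction

At its critical density, the ideal Bose gas has a one-body density matrix which decays as $1/r$. Repulsive interactions are expected to turn this law into $r^{-s}$, where $s\simeq1.038$ is the numerical value for the XY universality class [1]. Rigorous work on the interacting gas has concerned other parts of the phase diagram. Exponential decay is known above an explicit temperature [2,3], and a proof of condensation for dilute hard spheres at low temperature has recently been announced [4]. Analytical approaches to the transition from the normal phase often rely instead on self-consistent approximations.

The simplest of them is the Hartree-Fock (HF) theory, which keeps $s=1$ for short-range forces [5]. Baym et al. [6] added the two second-order diagrams built with the full Green function. For a contact interaction at zero Matsubara frequency, they obtained a spectrum $k^{3/2}$, that is $s=3/2$. This value goes back to a power-counting argument of Patashinskii and Pokrovskii [7]. Such an argument leaves logarithmic factors undetermined and does not decide whether a solution exists. Resummations of infinitely many skeleton diagrams, such as the self-consistent $1/N$ expansion, give other exponents [8].

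Dansage, Ballenegger and Alastuey [9] identified the approximation of Baym et al. with the lowest symmetric closure of the hierarchy equations beyond HF. They proposed to continue with closures of higher order. They asked for the exponent $s_p$ at each order, and for its behavior as $p\to\infty$.

Our purpose is to settle that question. We find that each additional interaction line brings a change of sign and a factor which necessarily diverges at a critical point. The last order retained therefore dominates all the others at large distances. This excludes a critical point at odd orders, and produces a logarithm depending on $p$ at even orders. The value $3/2$ itself is due to [6,7]. To our knowledge, the obstruction at odd orders, the logarithmic law, and the proofs of decay and existence at arbitrary order are new.

Section II defines the closures and their critical solutions. Section III bounds the skeleton diagrams at large distances. The decay law is established in Section IV, and critical solutions are constructed in Section V, with some estimates deferred to the Appendix. Section VI discusses the consequences and the remaining questions.

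## II. Model and formalisms

### A. Definitions

We consider spinless bosons in $\mathbb R^3$ at inverse temperature $\beta$, in units $\hbar=2m=1$. The pair potential is $V=gv$ with $g>0$. The function $v$ is radial, bounded and non-negative, it vanishes for $r>1$, and $a=\int V>0$.

We write $x=(\mathbf r,\tau)$, where $\tau$ is defined modulo $\beta$ and represented in $(0,\beta]$, and $\int dx=\int d^3r\int_0^\beta d\tau$. The one-body Green function is $G(x)=\mathcal G^{(1)}(\mathbf r,\tau|\mathbf 0,0)$, and the density matrix is $n(r)=G(r,\beta)$. A bar denotes integration over $\tau$. The notation $X\asymp Y$ means that $X/Y$ stays between two positive constants.

The first hierarchy equation reads [9]
$$
(\partial_{\tau_1}-\Delta_1-\mu)\,\mathcal G^{(1)}(1|2)=\delta(1-2)-\int d^3r_3\,V(\mathbf r_3-\mathbf r_1)\,\mathcal G^{(2)}(1,3|3^+,2),\qquad \tau_3=\tau_1. \tag{2.1}
$$
Here $\mathcal G^{(2)}$ is the sum of two products $\mathcal G^{(1)}\mathcal G^{(1)}$ and of the truncated function $\mathcal G^{(2,\rm T)}$.

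### B. Closure of order $p$ and proper self-energy

The closure of order $p$ replaces $\mathcal G^{(2,\rm T)}$ by the sum of all connected four-point diagrams with at most $p-1$ interaction lines and no self-energy insertion. Every particle line carries the full $G$. Thus $p=1$ is HF, and $p=2$ is the symmetric closure of [9].

We recall the standard correspondence with the skeleton expansion [10]. A self-energy diagram of order $j$ has $j$ instantaneous interaction lines and $2j-1$ particle lines. The latter form one open chain, from the entry point to the exit point, and some closed loops. Shrink each interaction line to a vertex, and add a line from the exit to the entry. In this *closed graph*, each vertex has two incoming and two outgoing lines, so every cut is crossed by equally many lines in both directions. The diagram is a *skeleton* if every cut contains at least four lines.

For $j\ge2$, deleting the exit vertex of the closed graph leaves a four-point diagram with $j-1$ vertices. It is connected and free of insertions exactly when the closed graph has no cut of zero or two lines. Hence the closure turns (2.1) into
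$$
(\partial_\tau-\Delta-\mu)G=\delta+\Sigma*G,\qquad \Sigma=\sum_{j=1}^p(-1)^j\,\Sigma_j[G]. \tag{2.2}
$$
Here $\Sigma_j[G]$ is the sum, over the skeletons of order $j$, of $\prod V\prod G$ integrated over the internal points. We absorb the Hartree constant into $\mu$, so that $\Sigma_1=V(r)n(r)\delta(\tau)$. Equation (2.2) is understood in the sense of distributions.

### C. Critical solutions

A real function $G$, radial in $\mathbf r$ and continuous for $r>0$, is called *admissible* if the following conditions hold.

* **(A1)** For every $R$, $\sup_\tau\int_{r\le R}|G|\,d^3r<\infty$. For every $t>0$, $G$ is bounded on $\{\tau\ge t\}$.
* **(A2)** For some $A\ge1$, $G$ is positive and bounded on $\{r\ge A\}$, and $G(r,\tau)\le A\,G(r',\tau')$ whenever $r'\ge A$ and $r\ge Ar'$.
* **(A3)** The retained diagrams converge absolutely: $\int\Sigma_j[|G|]\,dx<\infty$ for $j\le p$.

Condition (A1) allows the usual singularity at $\tau\to0^+$. Condition (A2) holds as soon as $G$ is comparable, at large $r$, to any positive decreasing function of $r$.

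Following [6], a *critical solution* is an admissible solution of (2.2) without a gap:
$$
\mu+\int\Sigma\,dx=0. \tag{2.3}
$$
We shall see that (2.3) is equivalent to $\int n\,d^3r=\infty$.

For a radial measure $S$, we set
$$
\langle S\rangle_k=\int\Big(1-\frac{\sin kr}{kr}\Big)S\,dx,\qquad \psi(k)=k^2+\langle\Sigma\rangle_k. \tag{2.4}
$$
Under (2.3), $\psi$ is the inverse propagator at zero frequency. The kernel in (2.4) is $\asymp\min(1,k^2r^2)$, and its derivative $k\partial_k$ is bounded by $C\min(1,k^2r^2)$.

## III. Skeleton diagrams at large distances

In this section, $2\le j\le p$, and the constants $C,c>0$ depend only on $p$ and $v$. Let $G_\pm=\max(\pm G,0)$. We introduce two smeared functions,
$$
\tilde G(\mathbf z,\tau)=\int_{|\mathbf r-\mathbf z|\le2}|G|\,d^3r+\mathbf 1_{\tau\ge\beta/2p}\sup_{|\mathbf r-\mathbf z|\le2}|G|,\qquad G^\flat(\mathbf z,\tau)=\inf_{|\mathbf r-\mathbf z|\le2}G_+,
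$$
together with
$$
\tilde f(R)=\sup_{z\ge R,\,\tau}\tilde G,\qquad \tilde L(R)=\int_{z\le R}\tilde G^2dx,\qquad L^\flat(R)=\int_{z\le R}(G^\flat)^2dx,\qquad N=\int(\widetilde{G_-})^2dx.
$$

### A. Upper bound for an arbitrary skeleton

We first reduce each interaction line to a point $\mathbf z$, by means of
$$
V(\mathbf r-\mathbf r')\le Cg\int d^3z\;\mathbf 1_{|\mathbf r-\mathbf z|\le1}\mathbf 1_{|\mathbf r'-\mathbf z|\le1}.
$$
Fix these centers and all the times. Let $(\mathbf z_e,\tau_e)$ be the displacement along a particle line $e$, with $\tau_e\in(0,\beta]$.

Around a closed loop, the $\tau_e$ add up to a positive multiple of $\beta$. One of them is therefore at least $\beta/2p$, and we bound that line by its supremum. Only open chains remain, and we integrate their points successively, starting from the end. The weight of the configuration is then at most
$$
Cg^j\prod_e\tilde G(\mathbf z_e,\tau_e). \tag{3.1}
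$$
By translation invariance, the center of the entry vertex may be held fixed instead of the entry point. We call $\max_e z_e$ the *size* of the configuration. A configuration of size at most $R$, with $R\ge2$, contributes to $\Sigma_j(r,\tau)$ only for $r\le pR$.

The use of spanning trees in power counting is classical (see e.g. [11]). We need the theorem of Tutte and Nash-Williams [12]: a finite multigraph has two edge-disjoint spanning trees if and only if every partition of its vertices into $q$ classes has at least $2(q-1)$ edges between different classes. If all cuts contain at least four lines, there are at least $2q$ such edges when $q\ge2$. This gives the following property.

**(T)** *A graph whose cuts all contain at least four lines still has two edge-disjoint spanning trees after any two lines are deleted.*

Delete the closing line and any line $e$ of a skeleton. By (T), the remaining $2(j-1)$ lines split exactly into two spanning trees.

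**Lemma 1.** *The configurations with size in $(R,2R]$ contribute to $\int\Sigma_j[|G|]\,dx$ at most*
$$
Cg^j\beta R^3\,\tilde f(R/p)^3\,\tilde L(2R)^{j-2}. \tag{3.2}
$$
*If $G\ge0$ for $r\ge R/p-2$, their contribution to $\Sigma_j[|G|]-\Sigma_j[G_+]$ vanishes for $j=2$. For $j\ge3$, it obeys (3.2) with $\tilde L^{j-2}$ replaced by $N^{1/2}\tilde L^{j-5/2}$.*

*Proof.* Bound the longest line $e$ by $\tilde f(R)$, and split the other lines into two spanning trees. Each tree joins the two ends of $e$, so each contains a line longer than $R/p$.

Apply the Cauchy-Schwarz inequality to the two tree products. The displacements along a tree are independent integration variables. Each squared product thus has an integral of at most $C\beta R^3\tilde f(R/p)^2\tilde L(2R)^{j-2}$, which proves (3.2).

The difference $\Sigma_j[|G|]-\Sigma_j[G_+]$ is bounded by a sum of diagrams in which one line carries $G_-$. That line cannot be one of the three long lines. In its tree, it gives a factor $N$ instead of $\tilde L(2R)$. ∎

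Note also that $|\Sigma_j[G]-\Sigma_j[G_+]|\le\Sigma_j[|G|]-\Sigma_j[G_+]$.

### B. Lower bound from the ladder diagram

**Lemma 2.** *For $d\ge4$,*
$$
\Sigma_p[G_+](r,\tau)\ge a^p\Big(\inf_{|r'-r|\le d,\ \tau'}G_+(r',\tau')\Big)^3L^\flat(d/2p)^{p-2}. \tag{3.3}
$$

*Proof.* Keep only the ladder. It consists of a chain $x_1\to\dots\to x_p$ and a loop $x_1'\to\dots\to x_p'\to x_1'$, with an interaction between each $x_i$ and $x_i'$. Its closed graph is a ring of double lines, so it is a skeleton. Integration over the points $x_i'$ gives the lower bound
$$
a^p\,G^\flat(-x)\,\big[(G^\flat)^2\big]^{*(p-1)}(x).
$$
Now restrict the first $p-2$ steps of the convolution to lengths at most $d/2p$. ∎

## IV. Critical decay beyond Hartree-Fock

**Theorem 1.** *Let $p\ge2$, and let $\beta$ and $g$ be arbitrary. If the closure of order $p$ has a critical solution $G$, then $p$ is even and, uniformly in $\tau$,*
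$$
G(r,\tau)\asymp r^{-3/2}\,(\ln r)^{\frac1p-\frac12}\qquad(r\to\infty). \tag{4.1}
$$
*In particular, the density matrix obeys (4.1), and $s_p=3/2$.*

The proof occupies this section, where constants may depend on the solution.

### A. Divergence of the bubble integral

Let $f(r)$ be the supremum of $G(r',\tau)$ over $r'\ge\max(r,A)$ and over $\tau$. It is positive, bounded and non-increasing. By (A2),
$$
f(Ar)/A\le G(r,\tau)\le f(r)\qquad(r\ge A). \tag{4.2}
$$
Define
$$
U(R)=\int_0^Rf\,r^2dr,\qquad L(R)=\int_0^Rf^2r^2dr,\qquad h_j(R)=\int_0^\infty\min\Big(1,\frac{r^2}{R^2}\Big)f^3L^{j-2}r^2dr,
$$
and put $h=h_p$.

Monotonicity gives $U(2R)\le8U(R)$ and $L(2R)\le8L(R)$. Rescaling the argument of $f$ by a constant therefore changes these integrals only by bounded factors. With (A1) and (4.2), this shows that $\tilde L\asymp L^\flat\asymp L$ at large $R$. Also, $cR^{-2}\le h_j(R)\le Ch(R)$ for $R\ge1$ and $2\le j\le p$.

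We sum Lemma 1 over dyadic sizes, and we use Lemma 2 with $d=r/2$. Bounded sizes contribute $O(k^2)$, as does $\Sigma_1$. For small $k$, we obtain
$$
\langle\Sigma_j[|G|]\rangle_k\le Ch_j(1/k),\qquad\langle\Sigma_p[G_+]\rangle_k\asymp h(1/k), \tag{4.3}
$$
$$
\langle\Sigma_p[|G|]-\Sigma_p[G_+]\rangle_k\le Ch_{p-1/2}(1/k). \tag{4.4}
$$
For $p=2$, the right side of (4.4) is replaced by $Ck^2$. By (A3), $h$ is finite, so both $f$ and $h$ vanish at infinity.

Let
$$
\psi(D)\varphi=-\Delta\varphi+\int\Sigma(x)\,[\varphi-\varphi(\cdot+\mathbf r)]\,dx.
$$
Equations (2.2) and (2.3), integrated over time, give
$$
\int\bar G\;\psi(D)\varphi\;d^3r=\varphi(0). \tag{4.5}
$$
Since $\bar G\in L^1+L^\infty$, this holds for all smooth $\varphi$ which are bounded and integrable together with their derivatives.

Take $\varphi_R=\varphi(\cdot/R)$, where $\varphi\ge0$ has compact support and $\varphi(0)=1$. Because $\Sigma$ is radial, only second differences of $\varphi_R$ enter. Thus $\psi(D)\varphi_R$ has supremum at most $Ch(R)$ and $L^1$ norm at most $CR^3h(R)$. Splitting the integral at $r=R$, and using $R^3f(R)\le3U(R)$, we get
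$$
\Big|\int\bar G\,\psi(D)\varphi_R\Big|\le CU(R)h(R). \tag{4.6}
$$

If $L$ were bounded, monotonicity would give $f=o(r^{-3/2})$. Then $U=o(R^{3/2})$ and $h=o(R^{-3/2})$, which contradicts (4.5) and (4.6). Hence
$$
L(R)\to\infty,\qquad\text{and so}\qquad U(R)\to\infty. \tag{4.7}
$$

The estimate (4.6) does not use (2.3), and it proves the equivalence announced in Section II C. If an admissible solution is not integrable, then $\int\bar G\varphi_R\asymp U(R)\to\infty$. Testing (2.2) with $\varphi_R$ gives $|\mu+\int\Sigma|\le C/U+Ch\to0$. If the solution is integrable, integration of (2.2) excludes (2.3).

### B. Dominance of the last order

The function $R^2h(R)$ increases to infinity. Otherwise $\int f^3r^4dr$ would be finite, so that $f=O(r^{-5/3})$ and $L$ would be bounded.

A bounded range of $r$ therefore contributes $o(h)$ to each $h_j$. Since $L\to\infty$, it follows that $h_j=o(h)$ for every real $j$ with $2\le j<p$. By (4.3) and (4.4),
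$$
(-1)^p\,\psi(k)\asymp h(1/k)\qquad(k\to0). \tag{4.8}
$$

Now choose a non-zero radial Schwartz function $\varphi\ge0$ whose Fourier transform is non-negative and supported in the unit ball. We claim that, for large $R$,
$$
\int\bar G(r)\,\varphi(r/R)\,d^3r=R^3\int\frac{d^3k}{(2\pi)^3}\,\frac{\hat\varphi(Rk)}{\psi(k)}. \tag{4.9}
$$
Let $\chi$ be a smooth cutoff equal to 1 near the origin. By (4.8) and Wiener's lemma, $R^3\hat\varphi(Rk)[1-\chi(k/\epsilon)]/\psi(k)$ is the transform of an integrable function. This function has compact spectrum, so it may be inserted in (4.5).

Let $\epsilon\to0$. The right side converges because $|\psi|\ge ck^2$. On the left, the term containing $\chi$ pairs $\bar G$ with a function of bounded $L^1$ norm and of supremum $O(\epsilon^3)$. It tends to zero because $\bar G$ vanishes at infinity. This proves (4.9).

By (4.2) and (4.7), the left side of (4.9) is positive and $\asymp U(R)$. The right side has the sign $(-1)^p$. **Hence $p$ is even.**

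Moreover, $(kR)^2h(R)\le h(1/k)\le h(R)$ for $k\le1/R$. The right side of (4.9) is therefore $\asymp1/h(R)$, and
$$
U(R)\,h(R)\asymp1. \tag{4.10}
$$

### C. The logarithmic law

Set $\Phi(R)=R^{-3/2}L(R)^{-(p-2)/4}$. We have $U\ge R^3f/3$ and $h\ge cR^3f^3L^{p-2}$, so (4.10) gives $f\le C\Phi$. Consequently
$$
RL'/L=R^3f^2/L\le CL^{-p/2}\to0.
$$
Thus $L$ is slowly varying, and it can be taken out of integrals of powers.

Inserting $f\le C\Phi$ in the definitions gives $U\le CR^3\Phi$ and $h\le C/(R^3\Phi)$. By (4.10), $U\asymp R^3\Phi$. For a small fixed $\epsilon$ and large $R$, it follows that $U(\epsilon R)\le U(R)/2$. Then $R^3f(\epsilon R)\ge U(R)/2$, and so $f\asymp\Phi$.

The identity $L'=R^2f^2$ now becomes $(L^{p/2})'\asymp1/R$. Therefore
$$
L(R)\asymp(\ln R)^{2/p},\qquad f(R)\asymp R^{-3/2}(\ln R)^{-(p-2)/2p}.
$$
Together with (4.2), this proves Theorem 1. ∎

## V. Existence of the critical point at even orders

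Let $\lambda=\sqrt\beta$, and let
$$
G_0(r,\tau)=\sum_{l\ge0}[4\pi(\tau+l\beta)]^{-3/2}e^{-r^2/4(\tau+l\beta)}
$$
be the critical ideal Green function. Its transform is $1/(k^2-i\omega)$, with $\omega\in2\pi\mathbb Z/\beta$. These two representations give, for $r\ge\lambda$,
$$
G_0\asymp\frac1{\beta r},\qquad\Big|G_0-\frac1{4\pi\beta r}\Big|\le\frac{C}{\beta r}\,e^{-r/\lambda}. \tag{5.1}
$$

**Theorem 2.** *Let $p$ be even. There is $g_0(p,v)$ such that, for $g\ge g_0$ and $\beta\ge\beta_0(p,v,g)$, the closure of order $p$ has a critical solution. Its density matrix is positive, and $n(r)/G_0(r,\beta)\to1$ uniformly on $r\le\lambda$ as $\beta\to\infty$.*

The density is thus of order $\beta^{-3/2}$, and the gas is dilute. We shall first solve an equation in which $G$ is forced to lie between two barriers. We then show that the barriers are inactive.

The barriers involve a number $K\ge1$. We choose $K$ first, then $g$, then $\beta$. Constants $C,c$ depend only on $p$ and $v$. Constants $C_K$ may also depend on $K$, and constants $C_*$ on $K$ and $g$. The symbol $\delta$ denotes any quantity bounded by $C_K/g+C_*\beta^{-1/8}$, which can be made arbitrarily small.

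### A. The equation with barriers

To a non-decreasing function $\Lambda(r)\ge1$, which will represent the bubble integral, we associate $\xi(r)=\beta g^{-p/2}\Lambda^{1-p/2}$ and
$$
F(r)=\frac{(1+r/\xi)^{-1/2}}{\beta r},\qquad\Psi(1/r)=\frac1{\beta r^3F},\qquad m(r)=\beta g^p\Lambda^{p-2}r^3F^3=\Big(\frac r{r+\xi}\Big)^2\Psi(1/r). \tag{5.2}
$$
These are the expected orders of magnitude of $G$, of $\psi$, and of the mass of $\Sigma$ at distances of order $r$.

Let $G-G_0$ be any real continuous function of $r>0$ and of $\tau$ modulo $\beta$. Write $[y]_b^{b'}$ for the point of $[b,b']$ closest to $y$. We set $\Lambda=1$ for $r\le\lambda$, and
$$
\Lambda'(r)=\beta r^2\Big([n(r)]_{F/K}^{KF}\Big)^2\qquad(r>\lambda). \tag{5.3}
$$
The right side is locally Lipschitz in $\Lambda$ and at most $K^2/\beta$, so (5.3) has a unique global solution. With $E=\lambda^{-1}(r^2+\tau)^{-1}$, we define
$$
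G_c=[G]_{G_0-E}^{G_0+E}\quad(r<\lambda),\qquad G_c=[G]_{F/K}^{KF}\quad(r\ge\lambda). \tag{5.4}
$$
From now on, all diagrams and all quantities of Section III are computed with $G_c$. We define $TG$ by its transform
$$
\frac1{k^2-i\omega+\sigma(k,\omega)},\qquad\sigma=\hat\Sigma(0,0)-\hat\Sigma(k,\omega). \tag{5.5}
$$
A fixed point of $T$ with $G_c=G$ solves (2.2) and (2.3).

Equation (5.3) gives $r\Lambda'\le K^2g^{-p/2}$. We take $g$ so large that this is at most $1/(5p)$. Then $\Lambda(2r)\le2\Lambda(r)$, and
$$
1\le-\frac{d\ln F}{d\ln r}\le1.55,\qquad1.45\le\frac{d\ln\Psi}{d\ln k}\le2. \tag{5.6}
$$
Put $\xi_0=\beta g^{-p/2}$. For $r\le\xi_0$ we have $\Lambda\le2$, so that $\Psi(1/r)\asymp r^{-2}$ and $m\asymp\xi_0^{-2}$. For $r\ge\xi_0$ we have $m(r)\asymp\Psi(1/r)$. Finally, $r^2m(r)$ increases at least as fast as $r^{1/2}$. Sums over dyadic $R\ge\lambda$ therefore obey
$$
\sum_R\min(1,k^2R^2)\,m(R)\le C\Psi(k),\qquad\sum_Rm(R)\le C_*\beta^{-2}\ln\beta. \tag{5.7}
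$$

The main part of $\Sigma$ is the non-negative function $J=\Sigma_p[(G_c)_+]\,\mathbf 1_{r>2p^2\lambda}$. Let
$$
\psi_+=k^2+\langle J\rangle_k,\qquad M=\sup_k\Psi/\psi_+,
$$
and let $u(r)$ be the inverse spatial transform of $1/\psi_+$. Since $e^{-t\psi_+}$ is the characteristic function of a Lévy process, $u\ge0$. Related estimates for such potential kernels can be found in [13].

The following bounds are proved in the Appendix.

**Lemma 3.** *The map $T$ is well defined. It is continuous and has a relatively compact range, for the locally uniform convergence of $G-G_0$. For every $G$, one has $\tilde L(\lambda-2)\le C$, $L^\flat(1)\ge c$, $1\le M\le C_K$, and*
$$
u\le CM\beta F,\qquad|u(r)-u(r')|\le CM\beta F(r)\,|1-r'/r|^{1/4}\quad(|r-r'|\le r/2), \tag{5.8}
$$
$$
|TG-G_0|\le C_*\beta^{-1/8}E\qquad(r\le\lambda), \tag{5.9}
$$
$$
\Big|TG-G_0-\frac1\beta\Big(u-\frac1{4\pi r}\Big)\Big|\le\delta F\qquad(r\ge\lambda). \tag{5.10}
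$$

The Schauder-Tychonoff theorem now provides a fixed point $G=TG$. By (5.9), $G_c=G$ for $r<\lambda$. It remains to prove that $G\asymp F$ for $r\ge\lambda$, with constants independent of $K$.

### B. Removal of the upper barrier

Equations (5.1) and (5.10) give
$$
|G-u/\beta|\le\delta F\qquad(r\ge\beta^{3/4}). \tag{5.11}
$$
Since $G_c\ge F/K$, (5.8) then shows that in this region $G_c$ varies by at most a factor 2 over all times and over distances up to 2. The range $\lambda-2\le r\le\beta^{3/4}+2$ contributes at most $C_K\beta^{-1/4}$ to $\tilde L$ and to $\Lambda$. Comparison with (5.3) yields
$$
\tilde L(R)\le C\Lambda(R),\qquad L^\flat(R)\ge c\Lambda(R)\qquad(R\ge1), \tag{5.12}
$$
with constants independent of $K$.

**Lemma 4.** *Suppose that $\ell\ge\xi_0$ and $\Psi(1/\ell)/\psi_+(1/\ell)\ge\theta M$, where $\theta>0$ depends only on $p$ and $v$. Then there is a shell $\mathcal S=\{|r-r_0|\le\kappa r_0\}$, with $r_0\asymp\ell$, on which*
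$$
u\ge c\beta F(r_0),\qquad\bar J\ge c\,r_0^{-3}\,\Psi(1/r_0).
$$
*The constants, including $\kappa>0$, depend only on $\theta$, $p$ and $v$.*

*Proof.* The function $\psi_+$ is comparable to an increasing function of $k$. Parseval's identity thus gives
$$
\int u\,e^{-r^2/\ell^2}d^3r\ge\frac c{\psi_+(1/\ell)}\ge c\,\theta M\beta\ell^3F(\ell).
$$
By (5.6) and (5.8), the regions $r<\epsilon\ell$ and $r>\ell/\epsilon$ contribute at most $C\epsilon M\beta\ell^3F(\ell)$. Hence $u(r_0)\ge cM\beta F(r_0)$ at some $r_0\asymp\ell$.

The Hölder bound in (5.8) extends this inequality, with a smaller constant, to $|r-r_0|\le2\kappa r_0$. Since $M\ge1$, (5.11) gives $G_c\ge cF$ there. Lemma 2 with $d=\kappa r_0$, combined with (5.12), gives $\bar J\ge cm(r_0)/r_0^3$ on $\mathcal S$. Finally, $m(r_0)\asymp\Psi(1/r_0)$. ∎

Choose $\ell$ such that $\Psi(1/\ell)/\psi_+(1/\ell)\ge M/2$. If $\ell\le\xi_0$, then $\psi_+(1/\ell)\ge\ell^{-2}\ge c\Psi(1/\ell)$. If $\ell\ge\xi_0$, the shell of Lemma 4 gives the same lower bound. In both cases $M\le C$. By (5.1), (5.8) and (5.10),
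$$
G\le C_1F\qquad(r\ge\lambda), \tag{5.13}
$$
where $C_1\ge1$ is independent of $K$.

### C. Removal of the lower barrier

We now have $G_c\le C_1F$ for $r\ge\lambda$. Only sizes above $2p\lambda$ contribute to $J$. Lemma 1, (5.12) and (5.7) therefore give
$$
\psi_+(k)-k^2\le C\sum_R\min(1,k^2R^2)\,m(R)\le C\Psi(k). \tag{5.14}
$$

We first treat intermediate distances. Splitting the integral below at $k=1/\xi_0$, we find
$$
\Big|u-\frac1{4\pi r}\Big|\le C\int_0^\infty\frac{\psi_+-k^2}{\psi_+}\,dk\le\frac C{\xi_0}+C\sum_R\min(R,\xi_0)\,m(R)\le\frac C{\xi_0}.
$$
By (5.1) and (5.10), $G\ge cF$ for $\lambda\le r\le\epsilon\xi_0$, where $\epsilon$ is a small constant independent of $K$.

Let now $r\ge\epsilon\xi_0$. Since $\psi_+\asymp\Psi$, Lemma 4 applies to every $\ell\ge\xi_0$ with a fixed $\theta$. We may thus choose a shell $\mathcal S$ with $2r\le r_0\le Cr$. Let
$$
J_0=c\,r_0^{-3}\Psi(1/r_0)\mathbf 1_{\mathcal S}\le\bar J,\qquad\gamma=\int J_0\asymp\Psi(1/r_0).
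$$
Write $\psi_+=\psi_1+\gamma-\hat J_0$, where $\psi_1$ is defined like $\psi_+$ with $\bar J-J_0$ in place of $\bar J$. The inverse transform $Q$ of $1/(\gamma+\psi_1)$ is a positive measure, and
$$
u=Q+Q*J_0*u. \tag{5.15}
$$

For $|\mathbf y|\le r_0$, the shells $\mathcal S$ and $\mathbf y+\mathcal S$ have a ball of radius $\kappa r_0$ in common. Hence $(J_0*u)(\mathbf y)\ge c\gamma\beta F(r_0)$.

Next, $\psi_1\le C\gamma$ for $k\le1/r_0$. Test $Q$ with a non-negative bump function supported in the ball of radius $r_0/2$ and having a non-negative transform. This shows that the $Q$-mass of that ball is at least $c/\gamma$.

Equation (5.15) now gives $u(r)\ge c\beta F(r)$. By (5.11) and the intermediate estimate, $G\ge c_1F$ for all $r\ge\lambda$, with $c_1$ independent of $K$.

We choose $K=\max(C_1,1/c_1)$. Then $G_c=G$, so $G$ solves (2.2) and (2.3). The barriers imply (A1) and (A2), and (A3) follows from (A.4) in the Appendix. The statements about $n$ follow from (5.9) at $\tau=\beta$ and from $G\ge c_1F$. This proves Theorem 2. ∎

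## VI. Concluding comments and perspectives

The question raised in [9] has the following answer, in the class of Section II C.

| Order of the self-energy | Critical density matrix |
|---|---|
| $p=1$ (HF, short range) [5] | $r^{-1}$ |
| $p=2$ | $r^{-3/2}$, as predicted in [6,7] |
| $p=3,5,7,\dots$ | no critical solution |
| $p=4,6,8,\dots$ | $r^{-3/2}(\ln r)^{1/p-1/2}$ |

The limit of $s_p$ along even orders is $3/2$, far from the expected value $1.038$. The logarithmic factor even makes the decay faster as $p$ increases.

The cause is the divergence of the bubble integral $L(r)$. However small the density, the terms of the closure grow with their order at large enough distances. The proofs apply unchanged to any selection of skeletons of order at most $p$ which includes the ladder of order $p$. This suggests that a better exponent requires summing the bubble insertions to all orders, as is done in [8].

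Several points remain open. Theorem 1 holds for all couplings, but Theorem 2 uses a large amplitude $g$ to control the alternating lower orders in the crossover region. We have not proved existence for weak potentials, nor uniqueness, nor the convergence of the ratio of the two sides of (4.1). Finally, our results concern the closures, and they make no claim about the exponent of the exact gas.

## Appendix: Proof of Lemma 3

### 1. Local bounds

Put $R_1=2p\lambda$. We have $G_0\le(4\pi\tau)^{-3/2}e^{-r^2/4\tau}+C\lambda^{-3}$. With (5.4), this gives
$$
\tilde G_c(z,\tau)\le C_K(1+z^2+\tau)^{-3/2}\qquad(z\le R_1), \tag{A.1}
$$
where $C$ replaces $C_K$ for $z\le\lambda-2$. Hence $\tilde L(\lambda-2)\le C$.

Since $G_c\ge c$ for $r\le3$ and $1\le\tau\le2$, we have $L^\flat(1)\ge c$. The negative part of $G_c$ is at most $E\mathbf 1_{r<\lambda}$, so $N\le C/\lambda$.

By (5.3), $\beta\int_\lambda^RF^2r^2dr$ lies between $(\Lambda-1)/K^2$ and $K^2(\Lambda-1)$. Therefore $\tilde L\le C_K\Lambda$ and $L^\flat\ge\Lambda/C_K$. For sizes in $(R,2R]$ with $R\ge R_1$, Lemma 1 then bounds the masses by
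$$
C_Kg^{j-p}m(R)\ \text{ for }\Sigma_j[|G_c|],\qquad C_K\lambda^{-1/2}m(R)\ \text{ for }\Sigma_p[|G_c|]-\Sigma_p[(G_c)_+]. \tag{A.2}
$$

### 2. Time dependence of the self-energy

Let $j\ge2$, and fix the time $\tau$ between entry and exit.

For sizes above $R_1$, one time integration disappears from each tree in the proof of Lemma 1. We take the supremum over that time instead. For an ordinary line, $\sup_\tau\int_{z\le2R}\tilde G_c^2\,d^3z\le C_K\Lambda(R)$, while a long line merely loses a factor $\beta$. The first bound in (A.2) thus also holds at fixed $\tau$. By (5.7), the large sizes give a function of $\tau$ whose supremum and integral are both at most $C_*\beta^{-2}\ln\beta$.

For sizes below $R_1$, we find two lines with long time steps.

* Each vertex has an outgoing line other than the closing line, so the diagram contains a directed cycle. One line $e$ of this cycle has $\tau_e\ge\beta/p$.
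* Each set of vertices containing the entry but not the exit is left by at least two lines of the diagram. Hence some directed path from entry to exit avoids $e$. One of its lines $e'$ has $\tau_{e'}\ge\tau/p$.

Let $w(t)=(1+t)^{-3/4}$. By (A.1), the line $e$ is at most $C_K\beta^{-3/2}$. Any other line, with time step $t$, has spatial $L^2$ norm at most $C_Kw(t)$ on $z\le R_1$. At fixed times, (T) and the Cauchy-Schwarz inequality bound the spatial integral by the product of these quantities.

Bound the factor of $e'$ by $Cw(\tau)$. To integrate over the internal times, identify the entry and exit vertices, whose times are fixed. All cuts still contain at least four lines, so (T) provides two disjoint spanning trees avoiding $e$ and $e'$. Since $w\le1$ and $\int_0^\infty w^2<\infty$, a second Cauchy-Schwarz inequality bounds the time integral by a constant. The small sizes thus contribute at most
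$$
C_*\beta^{-3/2}(1+\tau)^{-3/4}. \tag{A.3}
$$

The Fock term has mass at most $C_*\beta^{-3/2}$. Let $S=\sum_{j\le p}\Sigma_j[|G_c|]$, so that $|\Sigma|\le S$. With $\tau-\tau'$ represented in $(0,\beta]$, we conclude that
$$
\|S\|:=\int S\,dx\le C_*\beta^{-5/4},\qquad\int\frac{S(x')\,dx'}{(\tau-\tau')^{1/2}}\le C_*\beta^{-5/4}\tau^{-1/2}. \tag{A.4}
$$

### 3. Zero frequency

We have $\psi_+\ge\Psi/C_K$. For $1/k\le\xi_0$ this follows from $\psi_+\ge k^2$, and for $1/k\ge\xi_0$ from Lemma 2. Thus $M\le C_K$, while the limit $k\to\infty$ shows that $M\ge1$. Since $J\ge0$, we also have $k|\psi_+'|\le C\psi_+$.

Let $\psi_s=\psi-\psi_+=\langle\Sigma-J\rangle_k$. We use (A.4) for $r\le2p^2\lambda$. At larger distances we use (A.2), (5.7) and the evenness of $p$. This gives
$$
|\psi_s|+k|\psi_s'|\le Ck^2\beta\|S\|+C_K(g^{-1}+\lambda^{-1/2})\Psi\le\delta\Psi. \tag{A.5}
$$
In particular, $\psi\ge\psi_+/2\ge k^2/2$.

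The inverse transform of a radial function $\phi$ can be written
$$
\check\phi(r)=\frac1{2\pi^2r}\int_0^\infty\sin(kr)\,k\phi\,dk=\frac1{2\pi^2r^2}\int_0^\infty\cos(kr)\,(k\phi)'\,dk. \tag{A.6}
$$
Suppose that $|\phi|+k|\phi'|\le B/\Psi$, and cut $\phi$ into smooth dyadic pieces supported at $k\asymp q$. By (A.6), each piece contributes at most
$$
CB\,q^3\,\Psi(q)^{-1}\min\big(1,(qr)^{-2}\big).
$$
Its $r$-derivative is at most $C(q+1/r)$ times this quantity. By (5.6), these bounds sum to $CB\beta F(r)$, even after multiplication by $(1+qr)^{1/4}$.

Taking $\phi=1/\psi_+$ and $B=CM$ proves (5.8). Taking $\phi=1/\psi-1/\psi_+$ and $B=\delta$ gives
$$
|\overline{TG}-u|\le\delta\beta F. \tag{A.7}
$$
Finally, $|1/\psi-1/k^2|\le Ck^{-2}\min(1,\|S\|/k^2)$. Hence
$$
\Big|\overline{TG}-\frac1{4\pi r}\Big|\le C\|S\|^{1/2}\le C_*\beta^{-1/8}/\lambda. \tag{A.8}
$$

### 4. Non-zero frequencies

We have $|\sigma|+k|\partial_k\sigma|\le C\|S\|$, which is much smaller than $1/\beta$. For $\omega\ne0$, the denominator in (5.5) therefore does not vanish. The difference
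$$
\phi_\omega=(k^2-i\omega+\sigma)^{-1}-(k^2-i\omega)^{-1}
$$
satisfies
$$
|\phi_\omega|+k|\phi_\omega'|\le C\|S\|\,(k^2+|\omega|)^{-2}. \tag{A.9}
$$
Let $Y$ be the part of $TG-G_0$ with $\omega\neq0$. Inserting (A.9) in (A.6) and summing over $\omega$, we get
$$
|Y|\le C\|S\|\,\lambda/r^2\le C_*\beta^{-1/4}/(\lambda r^2).
$$

For a bound uniform in $r$, we expand
$$
\phi_\omega=-\sigma\,(k^2-i\omega)^{-2}+O\big(\|S\|^2(k^2+|\omega|)^{-3}\big).
$$
The remainder contributes at most $C\|S\|^2\lambda$. The first term contributes $H*\Sigma-\hat\Sigma(0,0)H$, where the spatial transform of $H$ is
$$
\frac1\beta\sum_{\omega\ne0}\frac{e^{-i\omega\tau}}{(k^2-i\omega)^2}=\sum_{l\ge0}(\tau+l\beta)e^{-(\tau+l\beta)k^2}-\frac1{\beta k^4}.
$$
The left side is at most $C\beta$ in modulus, which we use for $k\le1/\lambda$. For $k\ge1/\lambda$, the right side is at most $\tau e^{-\tau k^2}+C/(\beta k^4)$ in modulus. Hence $|H|\le C\tau^{-1/2}$, and (A.4) gives $|Y|\le C_*\beta^{-1/4}/(\lambda\tau)$.

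The two bounds together yield $|Y|\le C_*\beta^{-1/4}E$. For $r\le\lambda$ we have $E\ge\lambda^{-3}/2$, so (A.8) gives (5.9). For $r\ge\lambda$ we have $E\le CF$, so (A.7) gives (5.10).

### 5. Compactness and continuity

For $r>0$, the function $TG-G_0$ is given by the Fourier integral used in (A.8) and by the sum over $\omega\ne0$ of the last integrals in (A.6). Their integrands have a summable majorant independent of $G$. The range of $T$ is therefore locally bounded and equicontinuous, hence relatively compact.

If a sequence of functions $G-G_0$ converges locally uniformly, the solutions of (5.3) converge, and the functions $G_c$ converge pointwise. The self-energies then converge in total variation. This follows from dominated convergence at bounded sizes, and from (A.2) with $m(R)\le C_*R^{-1.45}$ at large sizes. Thus $\sigma$ and $k\partial_k\sigma$ converge uniformly. Dominated convergence in the Fourier integrals proves the continuity of $T$. ∎
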